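\documentclass{amsart}
\usepackage{amssymb, amsmath, bm}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\be}{\bm e}

\begin{document}

\title{Short proofs for tight universal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E12, 11E20, 11H55}

\keywords{Tight universal quadratic forms, minimum rank}

\begin{abstract}
Let $t(n)$ be the least rank of a positive definite integral quadratic form whose nonzero values are precisely $n,n+1,n+2,\dots$. Kim and Oh proved that $t(n)\in\Omega(\log n)\cap O(\sqrt n)$, and they classified the diagonal forms with this set of values. We give simpler proofs of their two bounds and of their classification theorem for $n\ge4$. The upper bound, in the sharper form $t(n)\le\lceil\sqrt{2n+2}\,\rceil+4$, is obtained by imposing one linear equation on a diagonal form. A short further argument gives $t(n)\in O((\log n\log\log n)^2)$.
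\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_k)=\sum_{i,j=1}^k f_{ij}x_ix_j\qquad(f_{ij}=f_{ji}\in\z)
$$
be a positive definite quadratic form, and put $\mathcal T(n)=\{n,n+1,\dots\}$ for a positive integer $n$. Following Kim and Oh \cite{ko}, we call $f$ {\it tight $\mathcal T(n)$-universal} if its set of nonzero values on $\z^k$ is $\mathcal T(n)$, and we write $t(n)$ for the least rank of such a form. Quaternary examples for $n=1,2,3$ are due to Lagrange, Halmos \cite{hal}, and Barowsky et al.\ \cite{bar}, respectively. Analogues for polygonal numbers are studied in \cite{kk} and \cite{k}.

Kim and Oh proved in \cite[Theorems 4.1 and 4.3]{ko} that, for every $n$,
\begin{equation}\label{eqko}
\max(4,\log_2(n+4))\le t(n)\le\left\lfloor\frac{\lfloor\sqrt n\rfloor-1}2\right\rfloor+\lfloor\sqrt n\rfloor+7.
\end{equation}
We know of no later improvement or other proof of these bounds. The remaining theorem of their paper, \cite[Theorem 2.7]{ko}, says that for $n\ge4$ there are exactly two diagonal tight $\mathcal T(n)$-universal forms from which no variable can be deleted.

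In this article we reprove all three theorems. The main simplification concerns the upper bound. In \cite{ko} it is obtained by gluing a diagonal lattice to a semi-definite cyclic form built from a scaled root lattice, and by summing basis vectors along arcs of the cycle. We use instead the following remark: a nonzero solution of a homogeneous linear equation with nonzero coefficients has at least two nonzero coordinates. On such solutions, a diagonal form with entries at least $n/2$ is at least $n$, however the entries are chosen. This leads in a few lines to
$$
t(n)\le\left\lceil\sqrt{2n+2}\,\right\rceil+4,
$$
which implies the upper bound in \eqref{eqko} for every $n$.

For the other two theorems we keep the starting ideas of \cite{ko} and shorten the rest. The lower bound still counts cosets modulo $2$, but no exceptional coset has to be analyzed. The classification still pairs the entries $b$ and $3n-b$ (see also \cite[Lemma 2.2]{k}), but the two forms are treated together for $n\ge5$, and the few numerical checks that remain are written out. We do not revisit the tables for $n=2,3$ or the computed bounds for $n\le36$ in \cite{ko}.

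Diagonal forms are treated in Section 2, and \eqref{eqko} is proved in Section 3, which can be read independently. In Section 4, which is not needed for these proofs, we develop the above remark to show that
$$
t(n)\in O\big((\log n\log\log n)^2\big).
$$

We use the language of \cite{om}. A {\it $\z$-lattice} $L$ is always positive definite, with quadratic map $Q$ and bilinear form $B$ satisfying $B(\bx,\bx)=Q(\bx)$ and $B(L,L)\subseteq\z$. We call $Q(\bx)$ the {\it norm} of $\bx$, and $\min(L)$ is the least norm of a nonzero vector. The lattice $L$ {\it represents} the norms of its vectors, including $0$. A lattice with an orthogonal basis of norms $a_1,\dots,a_k$ is written $\langle a_1,\dots,a_k\rangle$. The $a_i$ are its {\it entries}, and their order is ignored.

\section{Diagonal tight $\mathcal T(n)$-universal $\z$-lattices}

A diagonal tight $\mathcal T(n)$-universal $\z$-lattice is called {\it new} if it loses this property whenever an entry is deleted. Put
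$$
X_n=\langle n,2n\rangle\perp\langle n+1,\dots,2n-1\rangle,\qquad
Y_n=\langle n,n\rangle\perp\langle n+1,\dots,2n-1\rangle.
$$

Like \cite{ko}, we rely on classical results on small diagonal forms (see \cite{r}, \cite{d1}, and the table of regular forms in \cite{d2}). For $\delta\in\{1,2\}$, both $\langle1,\delta,3,3\rangle$ and $\langle1,\delta,3,6\rangle$ represent all nonnegative integers. Each ternary lattice below represents all nonnegative integers other than its listed {\it exceptions}, where $i,j\ge0$:
$$
\begin{array}{ll@{\qquad}ll}
\langle1,1,3\rangle:&9^i(9j+6);&\langle1,2,5\rangle:&25^i(25j+10),\ 25^i(25j+15);\\[0.2em]
\langle1,2,3\rangle:&4^i(16j+10);&\langle2,2,3\rangle:&8j+1,\ 9^i(9j+6).
\end{array}
$$

\begin{prop}\label{propxy}
For $n\ge4$, both $X_n$ and $Y_n$ are tight $\mathcal T(n)$-universal.
\end{prop}

\begin{proof}
Both lattices have minimum $n$, so we have to represent a given integer $N\ge n$.

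First, assume that $n\ge5$. Put $\delta=2$ for $X_n$ and $\delta=1$ for $Y_n$, and write $N=nu+a$ with $u\ge0$ and either $a=0$ or $n<a<2n$. For $n<b<2n$, let $\be_b$ be the basis vector of norm $b$. These indices fall into $\lfloor n/2\rfloor$ blocks $\{b,3n-b\}$. A block with two elements gives the vector $\be_b+\be_{3n-b}$ of norm $3n$. At most one block has a single element $b$, and it gives the vector $2\be_b$ of norm $6n$. If $n\ge6$ or $a=0$, then two blocks avoid $a$. They yield a sublattice $\langle n,\delta n,3n,3n\rangle$ or $\langle n,\delta n,3n,6n\rangle$, which represents $nu$ and is orthogonal to $\be_a$ when $a\ne0$. Hence $N$ is represented.

If $n=5$ and $a\ne0$, we use the sublattice $\langle5,5\delta,15\rangle\perp\langle a,b\rangle$, where $b=15-a$. With $d=12-a\in\{3,4,5,6\}$, we have
$$
N=5u+a=5(u-d)+4b=5(u-2d-3)+9b.
$$
Exceptions of $\langle1,\delta,3\rangle$ are at least $6$, so we are done unless both $u$ and $u-d$ are exceptions. Suppose that they are. If $\delta=2$, then $u$ is even and $u-d\ge10$, so $u-2d-3$ is odd and positive. If $\delta=1$, then each exception is $6$ modulo $9$ or a positive multiple of $27$. Thus either $d=3$ and $27\mid u$, or $d=6$ and $27\mid u-6$; in both cases $u-2d-3$ is positive and is $18$ modulo $27$. So $\langle1,\delta,3\rangle$ represents $u-2d-3$, as required.

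Next, consider the sublattice $\langle4,8,20\rangle\perp\langle6,7\rangle$ of $X_4$. Its binary part represents $a$ and $a+4d$ for
$$
(a,d)=(0,6),\ (13,12),\ (6,7),\ (7,6).
$$
Unless $N=5$ or $9$, one of these pairs gives $N=4u+a$ with $u\ge0$. Exceptions of $\langle1,2,5\rangle$ are multiples of $5$ and are at least $10$. Hence this lattice represents $u$ or $u-d$, unless $(u,d)=(10,12)$, that is, $N=53$. The three integers $5$, $9=4+5$, and $53=5\cdot3^2+8$ are represented by $X_4$.

Finally, consider $Y_4=\langle4,4,6\rangle\perp\langle5,7\rangle$. The ternary part represents every even integer $M\ge0$ that is neither $0$ modulo $3$ nor $2$ modulo $16$. The binary part represents $0,20,28$ and $5,7,27$. The members of each triple are distinct modulo $3$ and modulo $16$. So if $N\ge28$, subtracting some member of the triple with the parity of $N$ leaves such an $M$. The integers from $4$ to $13$ are sums of at most two entries of $Y_4$. All five entries add up to $26$, so the complementary sums give the integers from $13$ to $22$. The rest are $23=4\cdot2^2+7$, $24=6\cdot2^2$, $25=4\cdot2^2+4+5$, and $27=5\cdot2^2+7$.
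\end{proof}

\begin{thm}\label{thmdiag}
For $n\ge4$, the new diagonal tight $\mathcal T(n)$-universal $\z$-lattices are precisely $X_n$ and $Y_n$.
\end{thm}

\begin{proof}
Let $L$ be diagonal and tight $\mathcal T(n)$-universal. Its entries are at least $n$. Hence each of $n,\dots,2n-1$ is an entry, and $2n$ is either an entry or the sum of two entries equal to $n$. So $X_n$ or $Y_n$ is obtained from $L$ by deleting entries, possibly none. As both have rank $n+1$, the theorem follows from Proposition \ref{propxy}.
\end{proof}

\section{Lower and upper bounds for $t(n)$}

For the lower bound, we measure norms against the two shortest vectors of the lattice, rather than the shortest one alone.

\begin{thm}\label{thmlower}
Every tight $\mathcal T(n)$-universal $\z$-lattice $L$ has rank at least $\max(4,\log_2(n+4))$.
\end{thm}

\begin{proof}
The bound $4$ is standard. By Hilbert reciprocity, a positive definite ternary space $V$ over $\q$ is anisotropic over some $\q_p$. It then misses the square class of $-dV$ in $\q_p^\times$, which contains infinitely many positive integers. Spaces of smaller dimension embed in ternary ones. So $\rank(L)\ge4$, and we may assume that $n\ge2$.

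Fix $\bx\in L$ of norm $n$, and let $m\in\{n,n+1\}$ be the least norm in $L\setminus\{\bm0,\pm\bx\}$. Let $S$ consist of $\bx$ and one vector of $L\setminus\{\bm0,\pm\bx\}$ of each norm $m,m+1,\dots,m+n+1$. These $n+3$ vectors have norms at most $2n+2<4n$, so none lies in $2L$.

Suppose that distinct $\by,\bz\in S$ are congruent modulo $2L$. Then $\bu=(\by+\bz)/2$ and $\bv=(\by-\bz)/2$ are nonzero vectors of $L$ with $\bu\ne\pm\bv$, so one of them is not $\pm\bx$. Therefore
$$
Q(\by)+Q(\bz)=2Q(\bu)+2Q(\bv)\ge2(m+n).
$$
This forces one of $Q(\by),Q(\bz)$ to be $m+n+1$ and the other to be $m+n$ or $m+n-1$, contrary to $Q(\by)-Q(\bz)=4B(\bu,\bv)\in4\z$. Hence $2^{\rank(L)}=|L/2L|\ge|S|+1=n+4$.
\end{proof}

The next observation is essentially \cite[Lemma 3.2]{ko}.

\begin{lem}\label{lemfour}
If a $\z$-lattice $L$ with $\min(L)\ge n$ represents $n+1,\dots,2n-1$, then $t(n)\le\rank(L)+4$.
\end{lem}

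\begin{proof}
Every $N\ge n$ is $nu+a$ with $u\ge0$ and $a\in\{0,n+1,\dots,2n-1\}$. By the four square theorem, $\langle n,n,n,n\rangle\perp L$ is tight $\mathcal T(n)$-universal.
\end{proof}

\begin{thm}\label{thmupper}
Every positive integer $n$ satisfies
$$
t(n)\le\left\lceil\sqrt{2n+2}\,\right\rceil+4\le\left\lfloor\frac{\lfloor\sqrt n\rfloor-1}2\right\rfloor+\lfloor\sqrt n\rfloor+7.
$$
\end{thm}

\begin{proof}
Put $h=\lceil n/2\rceil$, $m=\lceil\sqrt{2n+2}\,\rceil$, $r=\lfloor m/2\rfloor$, and $s=\lceil m/2\rceil$, so that $rs=\lfloor m^2/4\rfloor\ge h$. Let $L$ be the $\z$-lattice of rank $r+s=m$ obtained by restricting the form
$$
\sum_{i=0}^{r-1}(h+i)x_i^2+\sum_{j=0}^{s-1}(h+rj)y_j^2+hz^2
$$
to the integer solutions of $\sum x_i+\sum y_j=2z$. A nonzero solution has at least two nonzero coordinates, so $\min(L)\ge2h\ge n$. The solutions with $(x_i,y_j,z)=(1,-1,0)$ or $(1,1,1)$, and all other coordinates zero, have norms
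$$
2h+i+rj\qquad\text{and}\qquad3h+i+rj.
$$
Since $i+rj$ takes every value from $0$ to $h-1$, the lattice $L$ represents $2h,\dots,4h-1$. These include $n+1,\dots,2n-1$, and Lemma \ref{lemfour} gives $t(n)\le m+4$.

For the second inequality, put $q=\lfloor\sqrt n\rfloor$. Since $n+1\le(q+1)^2$ and $\sqrt2<\frac32$, we have $m\le\lceil\frac{3q+3}2\rceil\le\lfloor\frac{3q+5}2\rfloor=\lfloor\frac{q-1}2\rfloor+q+3$.
\end{proof}

\section{A polylogarithmic upper bound for $t(n)$}

In Theorem \ref{thmupper}, two coordinates of weight at least $n/2$ guarantee the minimum. We now use $2k$ coordinates of weight about $n/(2k)$. This calls for a lattice of small rank with many shortest vectors.

Laarhoven and Kominers \cite{lk}, and independently Bennett, Hhan, Li, and Stephens-Davidowitz \cite{bhls}, recently found such lattices, building on work of Bennett and Peikert. The next lemma is a crude variant of their results, and we claim no novelty for it. The lattice in its proof is a multiplicative lattice of the kind studied in \cite{rt}.

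\begin{lem}\label{lemmany}
For each positive integer $k$, there are a set $W$ with $|W|\le16k^2$ and a subgroup $\Lambda$ of $\z^W$ with the following properties:
\begin{enumerate}
\item $\sum_{a\in W}|x_a|\ge2k$ for every nonzero $\bx=(x_a)\in\Lambda$;
\item more than $2^k$ subsets of $W$ of size $2k$ are supports of vectors in $\Lambda\cap\{0,\pm1\}^W$.
\end{enumerate}
\end{lem}

\begin{proof}
By Bertrand's postulate, there is a prime $p$ with $16k^2<p<32k^2$. Fix disjoint subsets $U,V$ of $\F_p$, each of size $8k^2$. For $I\subseteq\F_p$, put $P_I=\prod_{a\in I}(T-a)\in\F_p[T]$. The number of pairs of $k$-element sets $I\subseteq U$, $J\subseteq V$ is
$$
\binom{8k^2}k^2\ge(8k)^{2k}>2^kp^k.
$$
Each sum $P_I+P_J$ is one of the $p^k$ polynomials of degree $k$ with leading coefficient $2$. So some such polynomial $M$ arises from more than $2^k$ pairs. Put $W=\{a\in U\cup V:M(a)\ne0\}$. For $a\in W$, the polynomial $T-a$ is invertible modulo $M$, and we define
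$$
\Lambda=\Big\{\bx\in\z^W:\ \sum_{a}x_a=0,\quad\prod_{a}(T-a)^{x_a}\equiv\pm1\pmod M\Big\}.
$$

If $P_I+P_J=M$, then $I\cup J\subseteq W$ because $I$ and $J$ are disjoint. The vector that is $1$ on $I$, $-1$ on $J$, and $0$ elsewhere lies in $\Lambda$, and its support determines $(I,J)$. This proves (2).

For nonzero $\bx\in\Lambda$, the polynomials $F=\prod_{x_a>0}(T-a)^{x_a}$ and $G=\prod_{x_a<0}(T-a)^{-x_a}$ are distinct and monic of degree $\frac12\sum|x_a|$. As $p$ is odd, both $F-G$ and $F+G$ are nonzero. Since $M$ divides one of them, we obtain (1).
\end{proof}

We also need the Sauer--Shelah lemma \cite{sa,sh}: if a family of subsets of a finite set $W$ has more than $\sum_{i=0}^r\binom{|W|}i$ members, then there is a set $D\subseteq W$ of size $r+1$ such that every subset of $D$ is the intersection of $D$ with a member of the family. The sum here is at most $(|W|+1)^r$. Lemmas of this type were applied to short lattice vectors by Ajtai and by Micciancio (see \cite{mi}).

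\begin{thm}\label{thmpolylog}
We have $t(n)\in O\big((\log n\log\log n)^2\big)$.
\end{thm}

\begin{proof}
Put $r=\lceil\log_2n\rceil$ and $k=\lceil3r\log_2r\rceil$. For all sufficiently large $n$,
$$
2^k\ge(16k^2+1)^r\qquad\text{and}\qquad n\ge8k^2.
$$
Take $W$ and $\Lambda$ from Lemma \ref{lemmany}, and let $D=\{a_0,\dots,a_r\}$ be given by the Sauer--Shelah lemma for the supports in (2). Write $n=2kc-s$ with integers $c$ and $0\le s<2k$; then $c\ge4k>2s$. Make $\Lambda$ a $\z$-lattice by
$$
Q(\bx)=c\sum_{a\in W}x_a^2-sx_{a_0}^2+\sum_{i=1}^r2^{i-1}x_{a_i}^2.
$$
Every integer $y$ satisfies $(c-s)y^2\ge c|y|-s$. This is clear for $|y|\le1$, and it follows from $2(c-s)\ge c$ otherwise. Hence (1) gives
$$
Q(\bx)\ge c\sum_{a\in W}|x_a|-s\ge2kc-s=n
$$
for every nonzero $\bx\in\Lambda$.

For any $E\subseteq\{1,\dots,r\}$, some support in (2) meets $D$ exactly in $\{a_0\}\cup\{a_i:i\in E\}$. The corresponding vector has norm $n+\sum_{i\in E}2^{i-1}$. As $2^r\ge n$, the lattice $\Lambda$ represents $n,\dots,2n-1$. Lemma \ref{lemfour} now gives $t(n)\le16k^2+4$.
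\end{proof}

\begin{rmk}
{\rm By Theorems \ref{thmlower} and \ref{thmpolylog}, $t(n)$ lies between $\log_2n$ and $(\log n)^{2+o(1)}$. We do not know whether $t(n)\in O(\log n)$.}
\end{rmk}

\end{document}
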